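\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\K}{\mathscr K}
\newcommand{\V}{\mathscr V}
\newcommand{\PP}{\mathscr P}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cinv}{cinv}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\nest}{nest}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{defthm}{Definition/Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{The $(q,t)$-Gaussian Process from a Row Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained construction of Blitvi\'c's $(q,t)$-Fock space and its Gaussian process. The deformed inner product is a weighted permanent. When it is expanded along any row, the cofactors are again $(q,t)$-inner products, over the one-particle space tensored with $\C^2$. The expansion along the first row says that creation and annihilation are adjoint. The sum over all rows gives strict positivity for $|q|<t$, by induction on the number of particles. No property of the $q$-Fock space is assumed; the case $t=1$ reproves the positivity theorem of Bo\.zejko and Speicher. The same induction yields a lower bound for the symmetrizer with the correct order of vanishing as $|q|\to t$.
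\end{abstract}

\maketitle

\section{Introduction}

In \emph{non-commutative probability}, a Gaussian variable is the sum of a creation and an annihilation operator, and the commutation relation between the two determines its law. Frisch and Bourret \cite{FB} proposed interpolating between the Bosonic and Fermionic relations by a parameter $q$, and Bo\.zejko and Speicher \cite{BS91} realized the interpolation on the \emph{$q$-Fock space}. Blitvi\'c \cite{Bl} added a second parameter $t$, under which the moments count nestings as well as crossings.

In such constructions the relation is easy to satisfy algebraically. The difficulty is to show that the form making the two operators adjoint is positive. In \cite{Bl}, positivity, strict positivity and the main norm estimate are imported from \cite{BS91} by rescaling. The goal of this paper is to obtain the whole construction from one identity, the row expansion of Lemma~\ref{row}.
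\begin{itemize}
\item Its first row gives adjointness. This case of the identity is already needed in the usual construction.
\item Its sum over all rows expresses the form on $n$ particles through the form on $n-1$ particles. Strict positivity follows by induction.
\end{itemize}
The norms and moments are then read off from the commutation relation and the definition of the annihilation operator.

The following is an overview of the results. They are the four main statements of \cite{Bl}, with the addition of the bound \eqref{bound}. Let $\HH$ be a real Hilbert space and let $\F=\C\Omega\oplus\bigoplus_{n\ge1}\HH_\C^{\otimes n}$, with algebraic sums and tensor products. Its usual inner product $\langle\,,\,\rangle_0$ is linear in the second variable. Combinatorial notation is fixed in Section~\ref{prelim}.

\begin{defthm}\label{T1}
Let $|q|<t$. Define $P_{q,t}=\bigoplus_n P^{(n)}_{q,t}$ by $P_{q,t}\Omega=\Omega$ and
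\[
P^{(n)}_{q,t}\,h_1\otimes\dots\otimes h_n=\sum_{\pi\in S_n}q^{\inv(\pi)}t^{\cinv(\pi)}\,h_{\pi(1)}\otimes\dots\otimes h_{\pi(n)}.
\]
Each $P^{(n)}_{q,t}$ is strictly positive, so $\langle\xi,\eta\rangle_{q,t}:=\langle\xi,P_{q,t}\eta\rangle_0$ is an inner product on $\F$. The completion is the \emph{$(q,t)$-Fock space} $\F_{q,t}$. Moreover, for $n\ge1$,
\begin{equation}\label{bound}
P^{(n)}_{q,t}\ \ge\ t^{\binom n2}\left(\frac{t-|q|}{t+|q|}\right)^{n-1}.
\end{equation}
\end{defthm}

\begin{defthm}\label{T2}
Let $|q|<t\le1$. For $f\in\HH$, set $a(f)^*\Omega=f$, $a(f)\Omega=0$ and
\begin{align}
a(f)^*\,h_1\otimes\dots\otimes h_n&=f\otimes h_1\otimes\dots\otimes h_n,\nonumber\\
a(f)\,h_1\otimes\dots\otimes h_n&=\sum_{l=1}^nq^{l-1}t^{n-l}\langle f,h_l\rangle\,h_1\otimes\dots\otimes\breve h_l\otimes\dots\otimes h_n,\label{ann}
\end{align}
where $\breve h_l$ is omitted. These operators extend to bounded, mutually adjoint operators on $\F_{q,t}$. With $N$ the number operator,
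\begin{equation}\label{CR}
a(f)a(g)^*-q\,a(g)^*a(f)=\langle f,g\rangle\,t^N,
\end{equation}
and
\begin{equation}\label{norm}
\|a(f)\|=\|f\|\cdot\begin{cases}1,&q\le0,\\ (1-q)^{-1/2},&0<q<t=1,\\ [n_*]_{q,t}^{1/2},&0<q<t<1,\end{cases}
\end{equation}
where $n_*=\Big\lceil\frac{\log(1-q)-\log(1-t)}{\log t-\log q}\Big\rceil$. In the vacuum state $\varphi(b)=\langle\Omega,b\Omega\rangle_{q,t}$, any operators $b_i\in\{a(h_i),a(h_i)^*\}$ satisfy
\begin{equation}\label{wick}
\varphi(b_1\cdots b_m)=\sum_{\V\in\PP_2(m)}q^{\cross(\V)}t^{\nest(\V)}\prod_{(w,z)\in\V}\varphi(b_wb_z).
\end{equation}
In particular, the moment vanishes for odd $m$.
\end{defthm}

\begin{defthm}\label{T3}
Let $|q|<t\le 1$. The \emph{$(q,t)$-Gaussian} $s(h)=a(h)+a(h)^*$ is self-adjoint. Its odd moments vanish, and
\[
\varphi(s(h)^{2n})=\|h\|^{2n}\!\!\sum_{\V\in\PP_2(2n)}\!\!q^{\cross(\V)}t^{\nest(\V)}
=\|h\|^{2n}\,[z^n]\cfrac{1}{1-\cfrac{[1]_{q,t}z}{1-\cfrac{[2]_{q,t}z}{\ddots}}}.
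\]
For a unit vector $e$, the law $\mu_{q,t}$ of $s(e)$ is the unique probability measure on $\R$ orthogonalizing the \emph{$(q,t)$-Hermite polynomials}
\[
H_0=1,\qquad H_1=z,\qquad zH_n=H_{n+1}+[n]_{q,t}H_{n-1}.
\]
\end{defthm}

\begin{defthm}\label{T4}
Let $q=0<t\le1$, and call $s(e)$ the \emph{$t$-semicircular element}.
\begin{enumerate}
\item[(a)] The operators $a(h)$ generate $\mathscr B(\F_{0,t})$ as a von Neumann algebra.
\item[(b)] The moment $\varphi(s(e)^{2n})=\sum_{\V\in NC_2(2n)}t^{\nest(\V)}$ is the $t$-Catalan number given by $C_0^{(t)}=1$ and $C^{(t)}_n=\sum_{k=1}^nt^{k-1}C^{(t)}_{k-1}C^{(t)}_{n-k}$. The continued fraction above becomes that of Rogers and Ramanujan, and the $H_n$ become the $t$-Chebyshev II polynomials; in both, $[n]_{0,t}=t^{n-1}$.
\item[(c)] For $t<1$, let $A_t(z)=\sum_{n\ge0}\frac{t^{n^2}(-z)^n}{(1-t)\cdots(1-t^n)}$. Then
\[
\int_\R\frac{d\mu_{0,t}(x)}{z-x}=\frac1z\,\frac{A_t(z^{-2})}{A_t(z^{-2}/t)}.
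\]
If $z_j$ are the zeros of $A_t(z/t)$, then $\mu_{0,t}$ consists of atoms at $\pm z_j^{-1/2}$, each of mass $-tA_t(z_j)/\big(2z_jA_t'(z_j/t)\big)$. Their only accumulation point is $0$.
\item[(d)] Let $W_d(k)=(w_{ij}(k))$, $k\ge1$, be real symmetric $d\times d$ random matrices. Suppose that the processes $(w_{ij}(k))_k$, $i\le j$, are independent and centered, have uniformly bounded moments of each order, and satisfy $\E\,w_{ij}(k)w_{ij}(m)=\rho^{|m-k|}$ with $\rho=\sqrt t$. Then
\[
\lim_{d\to\infty}d^{-1-n/2}\,\E\Tr\big(W_d(1)\cdots W_d(n)\big)=\rho^{n/2}\varphi(s(e)^n).
\]
\end{enumerate}
\end{defthm}

Parts (c) and (d) correct some normalizations in the November 2011 version of \cite{Bl}. The continued fraction generates the even moments, so the Cauchy transform involves $z^{-2}$. The atoms and masses differ from those printed there by powers of $t$, and each Wigner matrix is scaled by $\sqrt d$.

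\subsection{Earlier Proofs of Positivity}
Bo\.zejko and Speicher \cite{BS91} show that $q^{\inv}$ is a positive definite function on $S_n$, by writing the inversion number as the size of a symmetric difference and multiplying positive definite kernels. Strictness takes a second argument. Other proofs use Zagier's determinant \cite{Za}, factorizations for Coxeter groups \cite{BS94}, or a central limit theorem with random signs \cite{Sp}.

The shortest earlier argument I know is in the statistics literature, where $q^{\inv(\sigma\pi^{-1})}$ is called the Mallows kernel \cite{JV,Ma}. Bachoc, Broto, Gamboa and Loubes \cite[Proposition 1]{BBGL} prove its strict positivity using Kronecker products. Applied to the Fock space, this route has four steps:
\begin{enumerate}
\item identify $\inv(\sigma\pi^{-1})$ with a Hamming distance between inversion sets;
\item realize the $n!\times n!$ kernel inside a Kronecker power of a $2\times2$ matrix;
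\item transfer positivity from the kernel to the representation of $S_n$ on tensors;
\item expand along the first row to obtain adjointness.
\end{enumerate}
The simplification here is that step (4), done in an arbitrary row, replaces steps (1)--(3). We never compose two permutations, and we use no positive definite functions or representation theory.

\subsection{Related Constructions}
The $2\times2$ matrix of step (2) survives below as the Gram matrix of two vectors $u,v$, and the idea of producing the weight $q$ from auxiliary data is not new. It underlies the signs of \cite{Sp} and the directed-graph model of Gu\c t\u a and Maassen \cite{GM}. Expansion formulas for inversion-weighted determinants appear in \cite{Ta}. Our map $D$ resembles the derivation into the Fock space over $\HH\oplus\HH$ for which $\partial^*\partial=N$ (see \cite{Da}), although that identity is stated on a Fock space already known to exist. I have not found the induction of Lemma~\ref{pos} in the literature.

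The remaining arguments are short forms of standard ones. The norm for $q\le0$ and the Wick formula follow the reasoning of \cite{BS91,Bl}, and the continued fraction is Flajolet's \cite{Fl}. In Definition/Theorem~\ref{T4}, part (c) goes back to Al-Salam and Ismail \cite{AI}, and part (d) to Khorunzhy \cite{Kh} and Mazza and Piau \cite{MP}. Proofs of all of these are included.

\section{Combinatorial Preliminaries}\label{prelim}

\subsection{Partitions}
Let $\PP_2(m)$ be the set of partitions of $\{1,\dots,m\}$ into pairs $(w,z)$ with $w<z$. Two pairs $(w',z')$ and $(w,z)$ form a \emph{crossing} if $w'<w<z'<z$, and a \emph{nesting} if $w'<w<z<z'$. The numbers of these in $\V$ are $\cross(\V)$ and $\nest(\V)$, and $NC_2(m)$ is the set of $\V$ with no crossing. With $0^0=1$, put
\[
[n]_{q,t}=\sum_{l=1}^nq^{l-1}t^{n-l}=\frac{t^n-q^n}{t-q},\qquad\text{so that}\qquad[n+1]_{q,t}=t^n+q[n]_{q,t}.
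\]

\subsection{Permutations}
Let $\pi$ be a bijection between two finite sets of integers. A pair $\{i,j\}$ in its domain is an \emph{inversion} if $\pi$ reverses its order, and a \emph{coinversion} otherwise. Their numbers are $\inv(\pi)$ and $\cinv(\pi)$, and we write $\wt(\pi)=q^{\inv(\pi)}t^{\cinv(\pi)}$. Relabeling either set in increasing order does not change $\wt(\pi)$.

\subsection{Paths}
Consider paths with steps $\pm1$, in which an up step has weight $1$ and a down step from height $j$ has weight $[j]_{q,t}$. Let $M_j(z)$ be the generating series, by weight and half-length, of the paths from height $j$ to height $j$ that never go below $j$. Cutting at the first return gives
\begin{equation}\label{paths}
M_j=1+[j+1]_{q,t}\,z\,M_{j+1}M_j .
\end{equation}
Hence $M_0$ is the continued fraction of Definition/Theorem~\ref{T3}, as a formal power series.

\section{The $(q,t)$-Fock Space}

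Fix $|q|<t$. The induction changes the one-particle space, so we define the form on the algebraic tensor powers of \emph{every} complex Hilbert space $\K$. For $g=g_1\otimes\dots\otimes g_n$ and $h=h_1\otimes\dots\otimes h_n$, it is
\begin{equation}\label{form}
\langle g,h\rangle_{q,t}=\sum_{\pi\in S_n}\wt(\pi)\prod_{i=1}^n\langle g_i,h_{\pi(i)}\rangle .
\end{equation}
Choose linearly independent \emph{marks} $u,v\in\C^2$ with
\[
\langle u,u\rangle=\langle v,v\rangle=t,\qquad\langle u,v\rangle=\langle v,u\rangle=q.
\]
The two vectors $\big(\sqrt{(t+q)/2},\,\pm\sqrt{(t-q)/2}\,\big)$ will do. Let $h^{(k)}$ be obtained from $h$ by deleting $h_k$, marking the letters to its left by $u$, and marking those to its right by $v$:
\[
h^{(k)}=\bigotimes_{i<k}(h_i\otimes u)\ \otimes\ \bigotimes_{i>k}(h_i\otimes v)\ \in\ (\K\otimes\C^2)^{\otimes(n-1)}.
\]

\begin{lem}[Row expansion]\label{row}
For each $k\in\{1,\dots,n\}$,
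\[
\langle g,h\rangle_{q,t}=\sum_{l=1}^n\langle g_k,h_l\rangle\,\langle g^{(k)},h^{(l)}\rangle_{q,t}.
\]
\end{lem}
\begin{proof}
Group the terms of \eqref{form} by $l=\pi(k)$. The permutations with $\pi(k)=l$ correspond, by restriction, to the bijections $\pi'$ from the letters of $g^{(k)}$ to those of $h^{(l)}$. The pairs not containing $k$ contribute $\wt(\pi')$ to $\wt(\pi)$. A pair $\{i,k\}$ is a coinversion exactly when $i$ lies on the same side of $k$ as $\pi(i)$ does of $l$, that is, when $g_i$ and $h_{\pi(i)}$ carry the same mark. Its weight, $t$ or $q$, is therefore the inner product of these two marks. So the term of $\pi$ in $\langle g,h\rangle_{q,t}$ equals $\langle g_k,h_l\rangle$ times the term of $\pi'$ in $\langle g^{(k)},h^{(l)}\rangle_{q,t}$.
\end{proof}

\begin{lem}\label{adj}
For $\xi,\eta\in\F$, we have $\langle a(f)^*\xi,\eta\rangle_{q,t}=\langle\xi,a(f)\eta\rangle_{q,t}$. The relation \eqref{CR} holds on $\F$.
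\end{lem}
\begin{proof}
Take $k=1$ and $g_1=f$ in Lemma~\ref{row}. All marks in $g^{(1)}$ are $v$, so the marks contribute $q^{l-1}t^{n-l}$ to every term of $\langle g^{(1)},h^{(l)}\rangle_{q,t}$. This is the coefficient in \eqref{ann}, which proves the first claim. For $\xi$ of degree $n$, separating the first term of \eqref{ann} gives
\[
a(f)(g\otimes\xi)=t^n\langle f,g\rangle\,\xi+q\,g\otimes a(f)\xi\qquad(g\in\HH),
\]
which is \eqref{CR}.
\end{proof}

\begin{lem}\label{pos}
For every $\K$, every $n$ and every nonzero $\xi\in\K^{\otimes n}$, we have $\langle\xi,\xi\rangle_{q,t}>0$.
\end{lem}
\begin{proof}
This is clear for $n\le1$. For $n\ge2$, define a linear map
\[
D:\K^{\otimes n}\to\K\otimes(\K\otimes\C^2)^{\otimes(n-1)},\qquad Dh=\sum_{k=1}^nh_k\otimes h^{(k)}.
\]
Summing Lemma~\ref{row} over $k$ gives
\begin{equation}\label{key}
n\,\langle\xi,\xi\rangle_{q,t}=\big\langle D\xi,\,(1\otimes P^{(n-1)}_{q,t})\,D\xi\big\rangle_0 .
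\end{equation}
The map $D$ is injective: applying to every mark the linear functional $u\mapsto0$, $v\mapsto1$ leaves only the term $k=1$, and so recovers $\xi$. Thus $D\xi=\sum_je_j\otimes\zeta_j$, a finite sum with the $e_j$ orthonormal and some $\zeta_j\neq0$. The right side of \eqref{key} is $\sum_j\langle\zeta_j,\zeta_j\rangle_{q,t}$. It is positive by the inductive hypothesis for $\K\otimes\C^2$.
\end{proof}

A complex sesquilinear form that is real on the diagonal is Hermitian, so $\langle\,,\,\rangle_{q,t}$ is an inner product. The space $\F_{q,t}$ is now constructed.

\begin{lem}\label{lemnorm}
For $t\le1$, the operators $a(f)$ and $a(f)^*$ are bounded, with norm \eqref{norm}.
\end{lem}
\begin{proof}
Let $\|f\|=1$ and $a=a(f)$, and take all norms in $\F_{q,t}$. Let $c_n$ be the squared norm of $a^*$ from degree $n-1$ to degree $n$, with $c_0=0$. By adjointness, it is also the squared norm of $a$ on degree $n$. Different degrees are orthogonal, so $\|a\|^2=\|a^*\|^2=\sup_nc_n$. For $\xi$ of degree $n$, Lemma~\ref{adj} gives
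\[
\|a^*\xi\|^2=t^n\|\xi\|^2+q\|a\xi\|^2 .
\]
If $q\le0$, then $c_{n+1}\le t^n\le1=c_1$. If $q>0$, then $c_{n+1}\le t^n+qc_n$, whence $c_n\le[n]_{q,t}$. Equality holds because $aa^*f^{\otimes(n-1)}=[n]_{q,t}f^{\otimes(n-1)}$. For $t=1$ the supremum is $1/(1-q)$. For $t<1$, the difference
\[
[n+1]_{q,t}-[n]_{q,t}=\frac{q^n(1-q)-t^n(1-t)}{t-q}
\]
is positive exactly when $(t/q)^n<(1-q)/(1-t)$, that is, when $n<n_*$. The maximum is therefore attained at $n_*$.
\end{proof}

The next lemma is not needed for the construction. It sharpens the injectivity of $D$, and shows that $P^{(n)}_{q,t}$ is boundedly invertible on the completed tensor power.

\begin{lem}\label{lembound}
The bound \eqref{bound} holds on $\K^{\otimes n}$ for every $\K$.
\end{lem}
\begin{proof}
Put $r=q/t$ and $\kappa=(1-|r|)/(1+|r|)$. Collecting the marks at the end, write $D\xi=\sum_kT_k\xi\otimes m_k$, where the isometry $T_k$ moves the $k$th letter to the front and $m_k=u^{\otimes(k-1)}\otimes v^{\otimes(n-k)}$. Then $\langle m_k,m_l\rangle_0=t^{n-1}r^{|k-l|}$. The numbers $r^{|j|}$ are the Fourier coefficients of the Poisson kernel $p(\theta)=(1-r^2)/(1-2r\cos\theta+r^2)$, and $p\ge\kappa$. Hence
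\[
\|D\xi\|_0^2=t^{n-1}\int_0^{2\pi}\Big\|\sum_ke^{ik\theta}T_k\xi\Big\|_0^2\,p(\theta)\,\frac{d\theta}{2\pi}\ \ge\ n\,t^{n-1}\kappa\,\|\xi\|_0^2 .
\]
By \eqref{key}, a lower bound $c\ge0$ in degree $n-1$, valid for all $\K$, gives the lower bound $t^{n-1}\kappa c$ in degree $n$. Start from $P^{(1)}_{q,t}=1$.
\end{proof}

\begin{remark}
The exponent $n-1$ in \eqref{bound} is optimal when $\dim\HH\ge n$. Take orthonormal $e_1,\dots,e_n$ and $\varepsilon=\pm1$ with $\varepsilon q=|q|$. Set $\xi_1=e_1$ and $\xi_{k+1}=e_{k+1}\otimes\xi_k-\varepsilon^k\,\xi_k\otimes e_{k+1}$. By \eqref{form},
\[
\|\xi_{k+1}\|_{q,t}^2=2(t^k-|q|^k)\|\xi_k\|_{q,t}^2,\qquad\|\xi_{k+1}\|_0^2=2\|\xi_k\|_0^2 .
\]
So the bottom of the spectrum of $P^{(n)}_{q,t}$ is at most $\prod_{k<n}(t^k-|q|^k)$, which vanishes to order $n-1$ as $|q|\to t$.

For comparison, the Kronecker argument gives the lower bound $(t-|q|)^{\binom n2}$. For $t=1$, Bo\.zejko's inequality $P^{(n)}\ge w(q)\,P^{(n-1)}\otimes1$ \cite{Bo} gives $w(q)^{n-1}$, where $w(q)$ is exponentially small in $1/(1-|q|)$ (see \cite[Section 2]{MS} for its value). We do not recover his inequality between consecutive degrees.
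\end{remark}

\section{The $(q,t)$-Gaussian Processes}

From now on, $|q|<t\le1$.

\subsection{Mixed moments}

\begin{lem}[Wick formula]\label{lemwick}
Formula \eqref{wick} holds.
\end{lem}
\begin{proof}
Apply $b_m,\dots,b_1$ to $\Omega$ in turn, expanding each annihilator by \eqref{ann}. Just before $b_w$ acts, each term is a multiple of $h_{z_1}\otimes\dots\otimes h_{z_r}$, where $z_1<\dots<z_r$ are the positions to the right of $w$ whose letters have been created and not yet removed. If $b_w$ is an annihilator, it removes some $h_z$, with $z=z_l$, at the cost of the factor $q^{l-1}t^{r-l}\langle h_w,h_z\rangle$. Record this choice as the pair $(w,z)$.

The terms that end in $\Omega$ then correspond to the $\V\in\PP_2(m)$ in which every pair has an annihilator on the left and a creator on the right. For such a pair, $\langle h_w,h_z\rangle=\varphi(b_wb_z)$. For any other kind of pair, $\varphi(b_wb_z)=0$.

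When $(w,z)$ is formed, the other letters present come from the pairs $(w',z')$ of $\V$ with $w'<w<z'$. The $l-1$ of them with $z'<z$ cross $(w,z)$, and the $r-l$ with $z'>z$ nest with it. Each crossing and each nesting is thus counted once, at the larger of its two left endpoints.
\end{proof}

This completes the proof of Definition/Theorems~\ref{T1} and~\ref{T2}.

\subsection{Statistics of the Gaussian elements}

\begin{lem}\label{lemgauss}
The assertions of Definition/Theorem~\ref{T3} hold.
\end{lem}
\begin{proof}
The operator $s(h)$ is bounded and self-adjoint by Lemmas~\ref{adj} and~\ref{lemnorm}. Summing \eqref{wick} over all choices of the $b_i$ gives
\[
\varphi\big(s(h_1)\cdots s(h_m)\big)=\sum_{\V\in\PP_2(m)}q^{\cross(\V)}t^{\nest(\V)}\prod_{(w,z)\in\V}\langle h_w,h_z\rangle,
\]
and hence the first formula for the moments. For a unit vector $e$, \eqref{ann} gives
\[
s(e)\,e^{\otimes n}=e^{\otimes(n+1)}+[n]_{q,t}\,e^{\otimes(n-1)}.
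\]
Iterating this identity writes $\varphi(s(e)^{2n})$ as the sum over paths $[z^n]M_0$, which is the continued fraction.

The identity also shows that $H_n(s(e))\Omega=e^{\otimes n}$. So the $H_n$ are orthogonal for $\mu_{q,t}$, with squared norms $[1]_{q,t}\cdots[n]_{q,t}>0$. Any probability measure orthogonalizing them integrates $H_n$ to $\delta_{n,0}$, and so has the moments of $\mu_{q,t}$. A compactly supported measure is determined by its moments.
\end{proof}

\section{Case $0=q<t$}

It remains to prove Definition/Theorem~\ref{T4}.

\subsection{The $t$-semicircular element}

\begin{proof}[Proof of (a)]
Let $T$ commute with all $a(h)$ and $a(h)^*$. Then $a(h)T\Omega=0$ for all $h$, so $T\Omega$ is orthogonal to every tensor of positive degree. Thus $T\Omega=\lambda\Omega$. Applying creators gives $T=\lambda$, and the bicommutant theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
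Set $q=0$ in Definition/Theorem~\ref{T3} and write $M=M_0$. Raising a path by one level multiplies the weight of each down step by $t$, so $M_1(z)=M(tz)$. Then \eqref{paths} reads
\begin{equation}\label{RR}
M(z)=1+zM(tz)M(z).
\end{equation}
Comparing coefficients gives the recurrence for $C^{(t)}_n$.
\end{proof}

\begin{proof}[Proof of (c)]
The function $A=A_t$ is entire, and comparing coefficients gives
\[
A(z/t)=A(z)-zA(tz).
\]
Hence $A(z)/A(z/t)$ solves \eqref{RR}, which has only one power series solution. The Cauchy transform of $\mu=\mu_{0,t}$ is $G(z)=z^{-1}M(z^{-2})$ for large $z$, so the stated formula follows by analytic continuation.

The functions $A(z)$ and $A(z/t)$ have no common zero. Indeed, at a common zero $z_0$ the functional equation would force $A(t^kz_0)=0$ for all $k\geq0$, whereas $A(0)=1$. So $G$ is meromorphic on $\C\setminus\{0\}$, with poles exactly where $z^{-2}=z_j$. Since $|G(z)|\le1/|\operatorname{Im}z|$, the poles are real and simple. By Stieltjes inversion, the restriction of $\mu$ to $\R\setminus\{0\}$ consists of atoms at these poles. The mass at $x=\pm z_j^{-1/2}$ is the residue
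\[
\frac{x^{-1}A(z_j)}{-2x^{-3}t^{-1}A'(z_j/t)}=-\frac{tA(z_j)}{2z_jA'(z_j/t)}.
\]
The recurrence gives
\[
\frac{H_{2k}(0)^2}{\|H_{2k}\|_{L^2(\mu)}^2}=\prod_{j=1}^k\frac{[2j-1]_{0,t}}{[2j]_{0,t}}=t^{-k},
\]
so Bessel's inequality for the indicator of $\{0\}$ forces $\mu(\{0\})=0$. Finally, $L^2(\mu)$ is infinite-dimensional, so there are infinitely many $z_j$. As zeros of a nonzero entire function, they tend to infinity.
\end{proof}

\subsection{The Wigner process}

\begin{proof}[Proof of (d)]
We use Wigner's counting argument (see \cite[Section 2.1]{AGZ}). Expand the trace as a sum over closed walks of length $n$ on $\{1,\dots,d\}$. The expectations are uniformly bounded, and they vanish unless every unoriented edge of the walk is used at least twice. Such a walk has at most $n/2+1$ vertices, and the walks with fewer vertices are negligible in the limit. In particular, the limit is $0$ for odd $n$.

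A walk with exactly $n/2+1$ vertices goes around a tree, using each edge twice. Pair the two times at which each edge is used. This identifies such walks, up to relabeling of vertices, with the elements $\V$ of $NC_2(n)$. Each $\V$ has $(1+o(1))d^{n/2+1}$ labelings, each with expectation $\prod_{(w,z)\in\V}\rho^{z-w}$. Since $\V$ is non-crossing, $z-w$ is one plus twice the number of pairs inside $(w,z)$. The limit is therefore $\rho^{n/2}\sum_{\V\in NC_2(n)}\rho^{2\nest(\V)}$, and (b) applies.
\end{proof}

The same computation gives the limit $0$ when $\rho=0$ and $n\ge1$.

\begin{thebibliography}{99}
\bibitem{AI} W. A. Al-Salam and M. E. H. Ismail, Orthogonal polynomials associated with the Rogers--Ramanujan continued fraction, \emph{Pacific J. Math.} 104 (1983), 269--283.
\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
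\bibitem{BBGL} F. Bachoc, B. Broto, F. Gamboa and J.-M. Loubes, Gaussian field on the symmetric group: prediction and learning, arXiv:1803.06118.
\bibitem{Bl} N. Blitvi\'c, The $(q,t)$-Gaussian process, \emph{J. Funct. Anal.} 263 (2012), 3270--3305; arXiv:1111.6565.
\bibitem{Bo} M. Bo\.zejko, Completely positive maps on Coxeter groups and the ultracontractivity of the $q$-Ornstein--Uhlenbeck semigroup, \emph{Banach Center Publ.} 43 (1998), 87--93.
\bibitem{BS91} M. Bo\.zejko and R. Speicher, An example of a generalized Brownian motion, \emph{Comm. Math. Phys.} 137 (1991), 519--531.
\bibitem{BS94} M. Bo\.zejko and R. Speicher, Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces, \emph{Math. Ann.} 300 (1994), 97--120.
\bibitem{Da} Y. Dabrowski, A free stochastic partial differential equation, arXiv:1008.4742.
\bibitem{Fl} P. Flajolet, Combinatorial aspects of continued fractions, \emph{Discrete Math.} 32 (1980), 125--161.
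\bibitem{FB} U. Frisch and R. Bourret, Parastochastics, \emph{J. Math. Phys.} 11 (1970), 364--390.
\bibitem{GM} M. Gu\c t\u a and H. Maassen, Symmetric Hilbert spaces arising from species of structures, arXiv:math-ph/0007005.
\bibitem{JV} Y. Jiao and J.-P. Vert, The Kendall and Mallows kernels for permutations, \emph{Proc. 32nd International Conference on Machine Learning}, 2015.
\bibitem{Kh} A. Khorunzhy, Products of random matrices and $q$-Catalan numbers, preprint, 2001.
\bibitem{Ma} H. Mania, A. Ramdas, M. J. Wainwright, M. I. Jordan and B. Recht, On kernel methods for covariates that are rankings, arXiv:1603.08035.
\bibitem{MP} C. Mazza and D. Piau, Product of correlated symmetric matrices and $q$-Catalan numbers, \emph{Probab. Theory Related Fields} 124 (2002), 574--594.
\bibitem{MS} A. Miyagawa and R. Speicher, A dual and conjugate system for $q$-Gaussians for all $q$, arXiv:2203.00547.
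\bibitem{Sp} R. Speicher, A non-commutative central limit theorem, \emph{Math. Z.} 209 (1992), 55--66.
\bibitem{Ta} H. Tagawa, A multivariable quantum determinant over a commutative ring, \emph{RIMS K\^oky\^uroku} 765 (1991), 91--103.
\bibitem{Za} D. Zagier, Realizability of a model in infinite statistics, \emph{Comm. Math. Phys.} 147 (1992), 199--210.
\end{thebibliography}
\end{document}
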